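\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{The height of random left-leaning red-black trees\\ via regeneration in 2--3 trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'olya urns describe any fixed number of bottom levels of a random 2--3 tree, but they do not reach the parameters that involve all its levels. We study one of these parameters: the largest number $H_n$ of comparisons made by a search in a tree with $n$ leaves. It is also the height of the random left-leaning red-black tree, and has the law of the height of the random AA-tree.

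We prove that $\EE H_n\ge\log_2n+c(\log n)^{1/3}$ for all large $n$, and that the expected maximum of $H_1,\dots,H_n$ is at least $\frac{30}{29}\log_2n-1$. The first bound comes from a regeneration theorem, which holds uniformly for the urns of all levels up to a constant times $(\log n)^{1/3}$.
\end{abstract}

\tableofcontents

\section{Introduction}
The analysis of balanced search trees is one of the origins of the modern theory of P\'olya urns. Yao~\cite{Yao} observed that the bottom nodes of a 2--3 tree built by random insertions evolve by themselves. Bagchi and Pal~\cite{BP} and Aldous, Flannery and Palacios~\cite{AFP} turned this \emph{fringe analysis} into urn theory. Finite urns of this kind are now well understood. Their fluctuations are Gaussian along small eigenvalues. Along large eigenvalues they are driven by a limit variable $W$, which Mailler~\cite{Mailler} studied for general balanced, tenable and irreducible urns, and Chauvin, Gardy, Pouyanne and Ton-That~\cite{CGPT} for the fringe of B-trees.

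The purpose of balancing a tree, however, is to make searches short, and the length of a search involves every level. For each $j$, the subtrees of height $j$ form an urn. Its number of colours grows doubly exponentially with $j$, and the limit theorems for this urn do not say how large the tree must be before they apply. The basic question is thus left open: how far is a random balanced tree from a perfectly balanced one?

We address this question for the longest search in a 2--3 tree. Write $\lg$ for the binary logarithm, and let $H_n$ be the largest number of comparisons made by a search in the random 2--3 tree with $n$ leaves. Equivalently, $H_n$ is the height of the corresponding left-leaning red-black tree. One always has $\lg n\le H_n\le2\lg n$, and Sedgewick's experiments~\cite{Sedgewick} suggest that $\EE H_n$ is about $2\ln n\approx1.39\lg n$. Our main results are the following:
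\begin{itemize}
\item for all large $n$, the difference $\EE H_n-\lg n$ is at least a constant times $(\log n)^{1/3}$;
\item the largest height reached during the first $n$ steps exceeds $\lg n$ by a constant factor on average;
\item every shape of height $j$ that a young tree has a reasonable chance of taking is present, with high probability, as a subtree of the tree with $n$ leaves, for each $n\ge\exp(Cj^3)$.
\end{itemize}
These results fall short of Sedgewick's prediction, since the excess that we obtain for a given $n$ is sublinear in $\log n$. To our knowledge, however, no published lower bound on $\EE H_n$ is better than $\lg n+O(1)$.

We start from the continuous time decomposition used in~\cite[Section~3]{Mailler}, following Athreya and Karlin~\cite{AK}: an urn is a superposition of independent copies of itself, one for each initial ball. A 2--3 tree has no such decomposition, because the copies interact through the levels above them. We show that a row of about $4j$ copies that grow in step, in a prescribed order, protects its middle copy from this interaction for $j$ levels, whatever happens elsewhere. The row plays the part of a synchronising word in automata theory. The pigeonhole principle then shows that independent copies do grow in step with probability at least $\exp(-Cj^3)$. This requires no knowledge of \emph{how} a copy grows.

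\medskip
{\bf Plan of the paper:}
Section~\ref{sec:prelim} describes the model and states Theorems~\ref{th:height}, \ref{th:max} and~\ref{th:regen}. Section~\ref{sec:screen} contains the deterministic screening lemma. In Section~\ref{sec:sync} we bound from below the probability of its hypothesis, and in Section~\ref{sec:discrete} we return to discrete time and prove Theorem~\ref{th:regen}. The two theorems on the height are proved in Section~\ref{sec:heights}.

\subsection{Discussion of the difficulty}
Insert keys in rounds, each round visiting all the current leaves from left to right. At the end of every round the 2--3 tree is a perfect binary tree. So no property of the insertion algorithm alone can give a lower bound beyond $\lg n$ that is valid for all $n$.

A random tree could in principle imitate this example. Its upper levels could split in short simultaneous bursts and be perfectly binary between the bursts. Partial synchronisation does occur in this family of trees: the large eigenvalues of B-urns produce oscillations whose order is arbitrarily close to $n$ when the order of the B-tree is large~\cite{CGPT}. To rule out complete synchronisation, we need a tall subtree that is out of phase with the rest of the tree. The obvious way to obtain one is to prescribe every insertion that it receives. A subtree of height $j$ has at least $2^j$ leaves, so this only reaches heights of order $\log\log n$.

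\section{Preliminaries and statement of the main results}\label{sec:prelim}

\subsection{Random 2--3 trees and their binary versions}
A {\bf 2--3 tree} is a rooted plane tree whose leaves all have the same depth and whose internal nodes have two or three children. We call the leaves {\bf gaps}, and the internal nodes 2-nodes and 3-nodes. The {\bf level} of a node is its distance to the gaps below it, so gaps are the nodes of level~$0$. The level of a tree is that of its root. A tree of level $K$ has between $2^K$ and $3^K$ gaps.

An {\bf insertion} at a gap splits this gap into two. Then, as long as some node has four children, it splits into two nodes, which receive its first two and its last two children. When the root splits, a new root is placed above its two halves. This also applies to the tree made of a single gap. We use three immediate consequences of this rule.
\begin{itemize}
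\item[$\mathtt{(A)}$] \emph{Autonomy.} Until a node splits, its subtree is affected only by the insertions at its own gaps, and evolves as it would in isolation. The time of the split and the two resulting subtrees are also the same as in isolation.
\item[$\mathtt{(F)}$] \emph{Full paths.} An insertion splits at most one node on each level. It splits a node of level $j$ if and only if the ancestors of the gap on levels $1,\dots,j$ are all 3-nodes.
\item[$\mathtt{(M)}$] \emph{Mirror symmetry.} The rule commutes with left--right reflection.
\end{itemize}

Let $T_1$ be a single gap, and let $T_{n+1}$ be obtained from $T_n$ by an insertion at a uniformly chosen gap. Then $T_n$ has $n$ gaps, and is the shape of the 2--3 tree built from $n-1$ keys in uniformly random order.

A 3-node holds two keys, and a search compares the query with one of them first. Accordingly, let $L(T)$ be the binary tree obtained from $T$ by replacing each 3-node $(X,Y,Z)$ by $((X,Y),Z)$. Let $R(T)$ be obtained by replacing it by $(X,(Y,Z))$. Then $L(T_n)$ is the left-leaning red-black tree in its 2--3 version~\cite{Sedgewick}, which is the red-black tree of~\cite[Section~3.3]{SW}. The tree $R(T_n)$ is Andersson's AA-tree~\cite{Andersson}. Both descend from Bayer's binary B-trees~\cite{Bayer}.

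We write $h$ for the largest number of edges between the root of a binary tree and a gap, and set
\[H_n=h(L(T_n)),\qquad H_n'=h(R(T_n)).\]
By $\mathtt{(M)}$, the processes $(H_n)_{n\ge1}$ and $(H'_n)_{n\ge1}$ have the same law. Our results therefore hold for both.

\subsection{Embedding in continuous time}\label{sub:embed}
Give each gap an independent exponential clock of rate one, and perform an insertion at a gap when its clock rings. Denote by $T(t)$ the tree at time $t$, starting from a single gap, and by $\sigma_m$ the time at which it reaches $m$ gaps. We identify $T_m$ with $T(\sigma_m)$. The total rate depends only on the number of gaps. Hence the holding times
\[\xi_m=\sigma_{m+1}-\sigma_m\qquad(m\ge1)\]
are independent exponential variables with respective rates $m$, and they are independent of the chain $(T_m)_{m\ge1}$.

For $k\ge0$, let $a_k$ be the time at which the root splits while it is on level $k$. Just after this time there are exactly two nodes on level $k$. Let $b_k$ be the time at which the first of these two splits. The new root needs two splits of its children in order to split, so by $\mathtt{(F)}$,
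\begin{equation}\label{eq:ab}
\sigma_2=a_0<b_0<a_1<b_1<a_2<\cdots,\qquad a_j\le\sigma_{3^j+1}.
\end{equation}

\subsection{The upper levels}
\subsubsection{State of the art}
Colour each gap by the number of children of its parent. The gaps then form a balanced and tenable urn with replacement matrix
\[\begin{pmatrix}-2&3\\4&-3\end{pmatrix},\]
see~\cite{Yao,BP,AFP}. By $\mathtt{(A)}$, the subtrees of any fixed level $j$, sorted by shape, also form an urn. Its replacements are random if $j\ge2$. Yao~\cite{Yao} solved the first two levels, and Eisenbarth, Ziviani, Gonnet, Mehlhorn and Wood~\cite{EZGMW} the third; see the survey~\cite{BY}. Information on a bounded number of levels changes the trivial bounds on $H_n$ only by additive constants. Burghart and Wagner~\cite{BW} give a recursive description, level by level, of the permutations that produce a given tree, and point out how little is known beyond the fringe. The situation is very different for unbalanced binary search trees, whose height is known to be asymptotic to $4.311\ldots\ln n$~\cite{Devroye}.

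None of these results is used in our proofs.

\subsubsection{Statement of the main results}
\begin{theorem}\label{th:height}
There exists $c>0$ such that, for all large enough $n$,
\[\EE H_n\ge\lg n+c(\lg n)^{1/3}\qquad\text{and}\qquad
\PP\big(H_n\ge\lg n+c(\lg n)^{1/3}\big)\ge\frac12-\frac1{\sqrt n}.\]
\end{theorem}

If the time of observation may be chosen, the excess is linear in $\lg n$. This second theorem is much easier to prove than the first.

\begin{theorem}\label{th:max}
For all $n\ge2$,
\[\EE\Big[\max_{m\le n}H_m\Big]\ge\frac{30}{29}\lg n-1.\]
Moreover, $\limsup_{n\to\infty}H_n/\lg n\ge30/29$ with probability at least $1/2$.
\end{theorem}

Theorem~\ref{th:height} rests on the following statement about the urn of level $j$, in which $j$ may grow with $n$.

\begin{theorem}[Regeneration]\label{th:regen}
There exists a constant $C$ with the following property. Let $j\ge1$, and let $\mathcal A$ be a set of 2--3 trees of level $j$ such that
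\begin{equation}\label{eq:likely}
\PP(T_m\in\mathcal A\text{ for some }m)\ge e^{-j^2}.
\end{equation}
Then, for every $n\ge e^{2Cj^3}$, with probability at least $1-n^{-1/2}$, at least $ne^{-Cj^3}$ nodes of $T_n$ are roots of a subtree belonging to $\mathcal A$.
\end{theorem}

The hypothesis only asks that the young tree visit $\mathcal A$, possibly for a single step. The conclusion holds at every prescribed large time $n$. In particular, splits on high levels cannot be confined to bursts.

\begin{corollary}\label{cor:full}
Let $j\ge1$ and $n\ge e^{2Cj^3}$. With probability at least $1-n^{-1/2}$, the tree $T_n$ has a gap whose ancestors on levels $1,\dots,j$ are all 3-nodes. The insertion leading from $T_n$ to $T_{n+1}$ splits a node of level $j$ with probability at least $(1-n^{-1/2})e^{-Cj^3}$.
\end{corollary}

\begin{proof}
Let $\mathcal A$ be the set of trees of level $j$ having a gap whose $j$ ancestors are all 3-nodes. By $\mathtt{(F)}$, the tree belongs to $\mathcal A$ just before time $a_j$, so the probability in~\eqref{eq:likely} equals one. Apply Theorem~\ref{th:regen}. Each subtree in $\mathcal A$ contains a gap at which an insertion splits its root, and each gap is chosen with probability $1/n$.
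\end{proof}

\section{Continuous time branching process -- screening}\label{sec:screen}
This section is deterministic. We start at time $0$ from an arbitrary 2--3 tree and perform arbitrary insertions at distinct positive times, finitely many in each bounded interval.

\subsection{Decomposition}
Fix $N$ consecutive gaps $g_1,\dots,g_N$ of the initial tree, numbered from left to right. The {\bf block} $i$ is the set of gaps that descend from $g_i$ through successive splittings. Let $F_i(t)$ be the 2--3 tree obtained by performing, on a single isolated gap, the insertions received by block $i$ up to time $t$. We denote by $a_k^i$ and $b_k^i$ the times of Subsection~\ref{sub:embed} for the tree $F_i$, and assume that they are finite.

In the random model, $F_1,\dots,F_N$ are independent copies of the process $T(\cdot)$. In general they are not subtrees of the large tree, which mixes the gaps of neighbouring blocks.

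\begin{definition}
Block $i$ is {\bf intact} at time $t$ if the large tree has a node whose gaps are exactly those of block $i$ and whose subtree is $F_i(t)$.
\end{definition}

\subsection{Screening}
Let us first look at a single node whose children split once each, from left to right. Write $X_0,X_1$ for the halves of $X$, and use brackets for the nodes of the level above. With two children, the evolution is
\begin{equation}\label{eq:two}
[X,Y]\ \longrightarrow\ [X_0,X_1,Y]\ \longrightarrow\ [X_0,X_1]\,[Y_0,Y_1].
\end{equation}
With three children, it is
\begin{equation}\label{eq:three}
[X,Y,Z]\ \longrightarrow\ [X_0,X_1]\,[Y,Z]\ \longrightarrow\ [X_0,X_1]\,[Y_0,Y_1,Z]\ \longrightarrow\ [X_0,X_1]\,[Y_0,Y_1]\,[Z_0,Z_1].
\end{equation}
In both cases each former child ends up as a node of the level above, and the initial grouping is forgotten. The order matters: if $Y$ split first in~\eqref{eq:three}, its halves would be separated. We now iterate this observation over the levels.

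\begin{lemma}\label{lem:screen}
Let $j\ge1$ and $N=4j+1$. Assume that
\begin{equation}\label{eq:order}
a_k^1<a_k^2<\cdots<a_k^N<\min_{1\le i\le N}b_k^i\qquad\text{for all }0\le k<j.
\end{equation}
Then the middle block $2j+1$ is intact at all times $t$ such that $a_{j-1}^N\le t<a_j^{2j+1}$. This holds whatever the initial tree and the insertions outside the $N$ blocks.
\end{lemma}

\begin{proof}
Set $u_0=0$ and $u_{k+1}=a_k^N$ for $0\le k<j$. By~\eqref{eq:ab} and~\eqref{eq:order}, we have $u_k<a_k^i\le u_{k+1}<b_k^i$ for all $i$ and all $k<j$. In particular, $F_i(u_k)$ has level $k$ for all $k\le j$. Let
\[I_k=\{2k+1,\dots,N-2k\}.\]
We prove by induction on $k\le j$ that all blocks with index in $I_k$ are intact at time $u_k$. This is clear for $k=0$.

Assume it for some $k<j$. At time $u_k$, the blocks of $I_k$ are consecutive nodes of level $k$ in the large tree. Fix $i\in I_{k+1}$, and let $P$ be the parent of block $i$ at that time. The children of $P$ are at most three consecutive nodes, one of which is block $i$. They are therefore blocks with indices in $\{i-2,\dots,i+2\}\subseteq I_k$.

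Let block $l$ be one of these children. By $\mathtt{(A)}$, it splits at time $a_k^l$ into the two subtrees of the root of $F_l(a_k^l)$. By $\mathtt{(A)}$ again, these two halves then evolve in the large tree exactly as in $F_l$. Neither of them splits before $b_k^l$, which is later than $u_{k+1}$.

Thus, during $(u_k,u_{k+1}]$, the only splits on level $k$ in the part of the tree that comes from $P$ are those of its original children. Each of them splits once and, by~\eqref{eq:order}, they do so from left to right. By $\mathtt{(A)}$, nothing else affects $P$ or the nodes into which it splits. The evolution on level $k+1$ is therefore~\eqref{eq:two} or~\eqref{eq:three}. At time $u_{k+1}$, the two halves of block $i$ are the only children of a node of level $k+1$, and the subtree of this node is $F_i(u_{k+1})$. This completes the induction.

Since $I_j=\{2j+1\}$, the middle block is intact at time $u_j$. By $\mathtt{(A)}$, it remains so until its root splits, at time $a_j^{2j+1}$.
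\end{proof}

\section{Blocks growing in step}\label{sec:sync}
Almost nothing is known about the law of the times $a_k$ and $b_k$ when $k$ is large, and the intervals $b_k-a_k$ might be very short. But condition~\eqref{eq:order} involves only $2j$ times for each block, and it is enough to control each of them to $O(j)$ binary digits.

Throughout this section and the next, $j\ge1$ and $\mathcal A$ are as in Theorem~\ref{th:regen}. We set
\[N=4j+1,\qquad\eta=\tfrac14\,9^{-j},\qquad\delta=\frac{\eta}{6N},\]
and we denote by $C_1,C_2,\dots$ absolute constants.

\begin{proposition}\label{prop:sync}
There exist a deterministic open interval $J\subseteq(0,6j)$ of length $\eta/2$, and an event $\mathcal E$ depending only on $N$ independent copies $F_1,\dots,F_N$ of $T(\cdot)$, such that:
\begin{enumerate}
\item $\PP(\mathcal E)\ge e^{-C_1j^3}$;
\item on $\mathcal E$, condition~\eqref{eq:order} holds and, for all $t\in J$,
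\[a_{j-1}^N\le t<a_j^{2j+1}\qquad\text{and}\qquad F_{2j+1}(t)\in\mathcal A.\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a popular timetable for one copy.}
Let $M=3^j$, and consider the event
\[G=\Big\{\min_{2\le m\le M}\xi_m\ge\eta\Big\}\cap\Big\{\sum_{m=2}^M\xi_m\le5j\Big\}.\]
By a union bound, the first condition fails with probability at most $\eta M^2=1/4$. The sum in the second condition has mean at most $j\ln3$, so by Markov's inequality this condition fails with probability less than $1/4$. Hence $\PP(G)\ge1/2$.

Let $\mu=\inf\{m:T_m\in\mathcal A\}$. The holding times are independent of the chain $(T_m)$, so~\eqref{eq:likely} gives
\[\PP(G\cap\{\mu<\infty\})\ge\tfrac12e^{-j^2}.\]
If $\mu<\infty$, then $2\le\mu\le M$. The tree belongs to $\mathcal A$ throughout $[s,s')$, where $s=\sigma_\mu$ and $s'=\sigma_{\mu+1}$, and we have $a_{j-1}\le s<s'\le a_j$. We call the $2j+2$ times
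\[a_0,\ b_0,\ \dots,\ a_{j-1},\ b_{j-1},\ s,\ s'\]
the \emph{marks} of the copy. By~\eqref{eq:ab}, they all belong to $\{\sigma_2,\dots,\sigma_{M+1}\}$. On $G$, they therefore lie in $[a_0,a_0+5j]$ and satisfy $b_k-a_k\ge\eta$ and $s'-s\ge\eta$.

Subtract $a_0$ from each mark and round the result down to a multiple of $\delta$. On $G\cap\{\mu<\infty\}$, the resulting vector takes at most
\[(5j/\delta+1)^{2j+2}\le e^{C_2j^2}\]
values. We can thus choose a deterministic value $(x_0,y_0,\dots,x_{j-1},y_{j-1},z,z')$ for which the event
\[B=G\cap\{\mu<\infty\}\cap\{\text{the rounded vector takes this value}\}\]
has probability at least $\frac12e^{-(C_2+1)j^2}$. Since $B$ is not empty,
\begin{equation}\label{eq:gaps}
y_k>x_k+\eta-\delta\quad(0\le k<j),\qquad z'>z+\eta-\delta,\qquad x_{j-1}\le z\le5j.
\end{equation}

\emph{Step 2: staggering the copies.}
Let $B_i$ be the event that the copy $F_i$ satisfies $B$ and that
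\[a_0^i\in[2i\delta,(2i+1)\delta).\]
Set $\mathcal E=B_1\cap\dots\cap B_N$. The event $B$ depends only on $(T_m)_{m\ge1}$ and $(\xi_m)_{m\ge2}$, so it is independent of $a_0=\xi_1$. The variable $a_0$ is exponential with rate one, and
\begin{equation}\label{eq:delta}
(2N+1)\delta\le\eta/2.
\end{equation}
Hence $\PP(B_i)\ge\frac\delta2\PP(B)$. By independence of the copies,
\[\PP(\mathcal E)\ge\Big(\frac\delta4\,e^{-(C_2+1)j^2}\Big)^{4j+1}\ge e^{-C_1j^3}.\]

\emph{Step 3: checking the order.}
On $B_i$, a mark of $F_i$ whose rounded value is $x$ lies in the interval
\[[x+2i\delta,\ x+(2i+2)\delta).\]
For fixed $x$, these intervals are disjoint and increase with $i$. So on $\mathcal E$ we have $a_k^1<\dots<a_k^N$ for each $k<j$. Moreover, by~\eqref{eq:gaps} and~\eqref{eq:delta}, for every $i$,
\[a_k^N<x_k+(2N+2)\delta\le x_k+\eta+\delta<y_k+2\delta\le b_k^i.\]
This proves~\eqref{eq:order}.

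By~\eqref{eq:delta}, the interval $\big(z+(2N+2)\delta,\ z+\eta+\delta\big)$ has length at least $\eta/2$, and it is contained in $(0,6j)$. Let $J$ be an open subinterval of length $\eta/2$, and let $t\in J$. On $\mathcal E$, the time $t$ is later than the mark $s$ of every copy. It is also later than $a_{j-1}^N$, because $x_{j-1}\le z$. Finally $t<z+\eta+\delta<z'+2\delta$, so $t$ is earlier than the mark $s'$ of every copy. Therefore $F_{2j+1}(t)\in\mathcal A$ and $t<a_j^{2j+1}$.
\end{proof}

\section{Discrete time process -- Proof of Theorem~\ref{th:regen}}\label{sec:discrete}
The interval $J$ is exponentially short in $j$. We can nevertheless aim at it, because the time that a large tree needs to grow by a given factor is almost deterministic.

\begin{proof}[Proof of Theorem~\ref{th:regen}]
Let $t_*$ be the midpoint of $J$, and set $m=\lfloor ne^{-t_*}\rfloor<n$. We assume that $n\ge e^{2Cj^3}$, where $C$ is a large absolute constant. Since $t_*<6j$, this ensures that
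\[m\ge\tfrac12ne^{-6j}\ge\max\{N,\ 16/\eta\}.\]

We first locate $\sigma_n$. The variable $\sigma_n-\sigma_m=\sum_{r=m}^{n-1}\xi_r$ has mean $\sum_{r=m}^{n-1}1/r$. This mean lies between $\ln(n/m)$ and $\ln(n/m)+1/m$, and hence within $2/m\le\eta/8$ of $t_*$. The variance is at most $\sum_{r\ge m}r^{-2}\le2/m$. By Chebyshev's inequality,
\begin{equation}\label{eq:aim}
\PP(\sigma_n-\sigma_m\notin J)\le\frac{128}{m\eta^2}\le\frac{e^{C_3j}}{n}.
\end{equation}

We now take the stopping time $\sigma_m$ as the new origin of time. By the strong Markov property, the $m$ gaps then present give rise to $m$ independent copies of $T(\cdot)$, as in Section~\ref{sec:screen}. Form $\lfloor m/N\rfloor$ disjoint rows of $N$ consecutive gaps, and let $Z$ be the number of rows for which the event $\mathcal E$ of Proposition~\ref{prop:sync} occurs. The variable $Z$ is binomial, and
\[\EE Z\ge\frac m{2N}\,e^{-C_1j^3}\ge ne^{-C_4j^3}.\]
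Its variance is at most its mean, so
\begin{equation}\label{eq:many}
\PP\Big(Z<\tfrac12ne^{-C_4j^3}\Big)\le\frac{4e^{C_4j^3}}{n}.
\end{equation}

Consider a row for which $\mathcal E$ occurs. By Proposition~\ref{prop:sync} and Lemma~\ref{lem:screen}, its middle block is intact and has its shape in $\mathcal A$ at \emph{every} time of $\sigma_m+J$. Different rows give disjoint subtrees. So, outside the two events in~\eqref{eq:aim} and~\eqref{eq:many}, the tree $T_n=T(\sigma_n)$ has at least $\frac12ne^{-C_4j^3}$ subtrees in $\mathcal A$. If $C$ is large enough, this number is at least $ne^{-Cj^3}$, and the two bounds add up to at most $e^{Cj^3}/n\le n^{-1/2}$.
\end{proof}

\section{Heights -- Proof of Theorems~\ref{th:height} and~\ref{th:max}}\label{sec:heights}
A path with many 3-nodes does not immediately make $L(T)$ tall. It might use only their third children, and a tree with many 3-nodes might have few levels. We deal with the first point by averaging over the two binary versions, and with the second by a weighted form of Kraft's identity.

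For a 2--3 tree $T$, let $f(T)$ be the largest number of 3-nodes on a path from the root to a gap, and set
\[S(T)=\tfrac12\big(h(L(T))+h(R(T))\big).\]

\begin{lemma}\label{lem:kraft}
If $T$ has level $K$ and $n$ gaps, then
\[S(T)\ge K+\frac{f(T)}2,\qquad S(T)\ge\lg n+\frac{f(T)}{20},\qquad S(T)\ge\frac{10}9\lg n-\frac K9.\]
\end{lemma}

\begin{proof}
Give the three edges below each 3-node the weights $\frac12,1,\frac12$ from left to right, and give all other edges weight zero. Let $w(g)$ be the total weight of the path from the root to the gap $g$, and let $w_*=\max_gw(g)$.

In $L(T)$, the first two children of a 3-node are pushed down by one step. In $R(T)$, the last two are. The average of the two depths of $g$ is therefore $K+w(g)$. Consequently
\begin{equation}\label{eq:S}
S(T)\ge K+w_*\qquad\text{and}\qquad w_*\ge f(T)/2,
\end{equation}
which gives the first inequality.

Let $u=\sqrt3-1$, so that $u+u^2+u=2$. By induction on $K$,
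\[\sum_gu^{2w(g)}=2^K.\]
Since $u<1$, this implies $nu^{2w_*}\le2^K$. As $2\lg(1/u)=0.89996\ldots<9/10$, we obtain
\begin{equation}\label{eq:kraft}
\lg n\le K+\tfrac9{10}\,w_*.
\end{equation}
Eliminating $K$ between~\eqref{eq:S} and~\eqref{eq:kraft} gives $S(T)\ge\lg n+w_*/10$, and hence the second inequality. Eliminating $w_*$ gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
Let $j=\big\lfloor(\ln n/(2C))^{1/3}\big\rfloor$, with $n$ so large that $j\ge1$. By Corollary~\ref{cor:full}, $f(T_n)\ge j$ with probability at least $1-n^{-1/2}$. Since $H_n$ and $H_n'$ have the same law, Lemma~\ref{lem:kraft} gives
\[\EE H_n=\EE S(T_n)\ge\lg n+(1-n^{-1/2})\frac j{20}.\]
When $f(T_n)\ge j$, at least one of $H_n$ and $H'_n$ is at least $\lg n+j/20$. Hence
\[\PP(H_n\ge\lg n+j/20)\ge\tfrac12(1-n^{-1/2}).\]
Both claims follow, with a suitable $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}]
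Let $K\ge1$ be the level of $T_n$, and let $r<n$ be the last index for which $T_r$ has level $K-1$. The next insertion splits the root of $T_r$, so $f(T_r)=K-1$ by $\mathtt{(F)}$. The first inequality of Lemma~\ref{lem:kraft} gives $S(T_r)\ge\frac32(K-1)$. Combining this with the third inequality, applied to $T_n$, we get
\begin{equation}\label{eq:max}
\max_{m\le n}S(T_m)\ge\frac{27}{29}S(T_n)+\frac2{29}S(T_r)\ge\frac{30}{29}\lg n-\frac3{29}.
\end{equation}
The left-hand side is at most the average of $\max_{m\le n}H_m$ and $\max_{m\le n}H'_m$. These two variables have the same law, which proves the first claim.

Since~\eqref{eq:max} holds for every $n$, the indices at which the maximum is attained tend to infinity, and $\limsup_mS(T_m)/\lg m\ge30/29$. So at least one of $\limsup_mH_m/\lg m$ and $\limsup_mH'_m/\lg m$ is at least $30/29$. These two events have the same probability, which is therefore at least $1/2$.
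\end{proof}

\begin{remark}
The exponent $1/3$ comes from three factors of order $j$ in Section~\ref{sec:sync}: the number of blocks, the number of marks in each block, and the number of digits prescribed in each mark.
\end{remark}

\section{Conclusion and open problems}
We have shown that the upper levels of a random 2--3 tree cannot be completely synchronised, by a method that applies to a growing number of its urns at once and uses no information on their spectra. It follows that the average height of left-leaning red-black trees and of AA-trees exceeds the optimum by at least a power of $\log n$.

The main questions remain open. Is $\EE H_n\ge(1+\varepsilon)\lg n$ for all large $n$? This would follow from Lemma~\ref{lem:kraft} if $j^3$ could be replaced by $j$ in Corollary~\ref{cor:full}. Does $\EE H_n/\lg n$ converge, and is the limit Sedgewick's $2\ln2$? Can the probability $1/2$ in Theorems~\ref{th:height} and~\ref{th:max} be raised to one? The subtrees that we construct are rare, so our argument says nothing about the cost of a \emph{typical} search. It also gives no bound on the height of AVL trees or of the usual red-black trees based on 2--3--4 trees. Finally, is the urn of level $j$ of a 2--3 tree small for every $j$, or does a limit variable $W$ as in~\cite{Mailler} appear on some level?

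\begin{thebibliography}{99}
\bibitem{AFP} D.~Aldous, B.~Flannery and J.~L.~Palacios. Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains. \emph{Probab. Engrg. Inform. Sci.} 2 (1988), 293--307.
\bibitem{Andersson} A.~Andersson. Balanced search trees made simple. In \emph{Algorithms and Data Structures (WADS 1993)}, Lecture Notes in Comput. Sci. 709, 60--71.
\bibitem{AK} K.~B.~Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39 (1968), 1801--1817.
\bibitem{BY} R.~A.~Baeza-Yates. Fringe analysis revisited. \emph{ACM Comput. Surv.} 27 (1995), 109--119.
\bibitem{BP} A.~Bagchi and A.~K.~Pal. Asymptotic normality in the generalized P\'olya--Eggenberger urn model, with an application to computer data structures. \emph{SIAM J. Algebraic Discrete Methods} 6 (1985), 394--405.
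\bibitem{Bayer} R.~Bayer. Binary B-trees for virtual memory. In \emph{Proc. ACM SIGFIDET Workshop} (1971), 219--235.
\bibitem{BW} F.~Burghart and S.~Wagner. A bijection for the evolution of B-trees. arXiv:2406.06359.
\bibitem{CGPT} B.~Chauvin, D.~Gardy, N.~Pouyanne and D.-H.~Ton-That. B-urns. arXiv:1408.2069.
\bibitem{Devroye} L.~Devroye. A note on the height of binary search trees. \emph{J. ACM} 33 (1986), 489--498.
\bibitem{EZGMW} B.~Eisenbarth, N.~Ziviani, G.~H.~Gonnet, K.~Mehlhorn and D.~Wood. The theory of fringe analysis and its application to 2--3 trees and B-trees. \emph{Inform. and Control} 55 (1982), 125--174.
\bibitem{Mailler} C.~Mailler. Balanced multicolour P\'olya urns via smoothing systems analysis. arXiv:1407.2879.
\bibitem{Sedgewick} R.~Sedgewick. Left-leaning red-black trees. Manuscript, Princeton University, 2008.
\bibitem{SW} R.~Sedgewick and K.~Wayne. \emph{Algorithms}, 4th edition. Addison-Wesley, 2011.
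\bibitem{Yao} A.~C.-C.~Yao. On random 2--3 trees. \emph{Acta Inform.} 9 (1978), 159--170.
\end{thebibliography}
\end{document}
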